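\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propD}{Proposition D (of Many Volumes)}
\newtheorem*{propE}{Proposition E (of Few Volumes)}
\newenvironment{pf}[1]{\par\medskip\noindent\underline{Proof of #1.}\par\nopagebreak}{\qed\par\medskip}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H^3}
\newcommand{\I}{\mathcal I}
\newcommand{\Lam}{\mathcal L}

\title[The sharp threshold for detecting fibers.]{The sharp threshold for
detecting fibers in finite covers of closed hyperbolic 3-manifolds.}
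\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M'$ be a cover of degree $d$ of a closed hyperbolic 3-manifold $M$, cut by
a pseudo-minimal surface into $q$ compression bodies of complexity at most $c$.
We show that a negative boundary component of one of them is a fiber as soon as
$k\,c\ln c<\ln(d/q)$, where $k$ depends only on $M$. This removes one logarithm
from a theorem of Renard. It also removes her incompressibility assumption, as
she conjectured could be done. The same threshold holds for the Heegaard genus,
and we construct covers showing that it is optimal up to the value of $k$.
Finally, we construct a closed hyperbolic 3-manifold with a sequence of covers
having strongly irreducible Heegaard splittings of genus $O(\ln d)$. This
disproves Lackenby's strong Heegaard gradient conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

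Throughout, $M$ is a closed, connected, oriented hyperbolic 3-manifold. By Agol
\cite{Ag2}, some finite cover of $M$ is a surface bundle. His theorem does not
say which covers are. Lackenby \cite{La1} proposed to recognize fibered covers
by a Heegaard genus that is small compared with the degree $d$, and the question
is how small it has to be.

For regular covers, Lackenby \cite{La2} showed that genus $o(d^{1/4})$ is
enough. For arbitrary covers, Maher \cite{Mah} treated the case of bounded
genus. The structure theory of Biringer and Souto \cite{BiS} deals with bounded
rank, without rates; see also \cite{Ze}. To our knowledge the best quantitative
result for arbitrary covers is that of Renard \cite{Re}, which involves
$\ln\ln d$. In this article we find the exact order of the threshold.

We call \textbf{fiber} a connected surface which is the fiber of a bundle over
the circle, or which cuts the manifold into two twisted $I$-bundles. For a
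compression body $C$, write $\chi_-(C)=\max\{0,-\chi(\partial_+C)\}$.

\begin{df}
Following \cite{Re}, a closed orientable embedded surface is
\textbf{pseudo-minimal} if each component either is minimal, or bounds a thin
regular neighborhood of a one-sided minimal surface, from which a thin vertical
tube may have been drilled.

A closed surface is \textbf{$n$-small} if its area is at most $n$ and it is
covered by at most $n$ balls of radius $1$ for its own path metric.
\end{df}

Our main result is the following.

\begin{thmA}
There is a constant $k=k(M)$ with the following property. Let $M'\to M$ be a
cover of finite degree $d$, and let $F\subset M'$ be a pseudo-minimal surface
cutting $M'$ into handlebodies and compression bodies $C_1,\dots,C_q$. Set
$c=\max_j\chi_-(C_j)$. If
$$k\,c\ln c<\ln\frac dq,$$
then a component of some $\partial_-C_j$ is a fiber of $M'$.
\end{thmA}

Renard \cite[Theorem A]{Re} reaches this conclusion when $k\,c\ln c<\ln\ln(d/q)$
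and all the surfaces $\partial_-C_j$ are incompressible. Her Conjecture $(*)$
states that the second assumption is superfluous, and theorem A confirms it.
Only finitely many $M$ satisfy given bounds on volume and injectivity radius, so
$k$ can be taken to depend on these two quantities only, as hers does.

Theorem A comes from a statement about one compression body, in which minimality
plays no role.

\begin{thm}\label{local}
There is a constant $k=k(M)$ with the following property. Let $n\ge2$, and let
$C$ be a compression body of genus at most $n$, with $n$-small boundary, in a
finite cover of $M$. If $\vol(C)>n^{kn}$, then a component of $\partial_-C$ is a
fiber. In particular $C$ is not a handlebody.
\end{thm}

The method also applies to the Heegaard genus $g(M')$, and replaces $\ln\ln d$
by $\ln d$ in \cite[Theorem 0.3]{Re}.

\begin{thm}\label{heeg}
There is a constant $k=k(M)$ with the following property. Let $M'\to M$ be a
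cover of degree $d$, and let $n\ge g(M')$ satisfy $k\,n\ln n<\ln d$. Then:
\begin{enumerate}
\item $M'$ has no strongly irreducible Heegaard surface of genus at most $n$;
\item every incompressible surface of genus at most $n$ in $M'$ is a fiber;
\item $M'$ has a fiber of genus at most $g(M')$.
\end{enumerate}
\end{thm}

Part (2) gives the same gain in Renard's criteria for circular decompositions
and for incompressible surfaces, since by amalgamation her circular and Heegaard
characteristics bound $g(M')$ linearly.

In view of the regular case, one might hope to replace $\ln d$ by a power of
$d$. In fact nothing more can be gained.

\begin{thmB}
There are a closed hyperbolic 3-manifold $M$, a constant $k$, and covers
$M_n\to M$ of finite degree at least $n!$ $(n\ge2)$, such that $g(M_n)\le kn$
and every fiber of $M_n$ has genus at least $n!/k$.
\end{thmB}

So for this $M$, theorem \ref{heeg} (3) fails if its constant is taken too
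small. The same is true of theorem A. Indeed, \cite[Lemma 3.1]{Re} states that a
closed hyperbolic 3-manifold of Heegaard genus $g$ contains a surface $F$ as in
theorem A with $c\le 2g-2$ and $q\le2g$. For $M_n$ with $n$ large, $\ln(d/q)$ is
then at least a fixed multiple of $c\ln c$, and no component of $F$ is a fiber.
(This is our only use of that lemma.)

Let $\chi_-^{sh}(M')$ be the least value of $-\chi(S)$ over the strongly
irreducible Heegaard surfaces $S$ of $M'$. The \textbf{strong Heegaard gradient}
of $M$ is the infimum of $\chi_-^{sh}(M')/d$ over all finite covers. Lackenby
\cite[p.~320]{La1} conjectured that it is always positive. Theorem \ref{heeg}
(1) bounds $\chi_-^{sh}(M')$ below by a multiple of $\ln d/\ln\ln d$ for large
$d$, and this is close to the truth.

\begin{thmC}
There are a closed hyperbolic 3-manifold $M$, a constant $k$, and covers
$M_n\to M$ of finite degree at least $2^n$ $(n\ge1)$, such that $M_n$ has a
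strongly irreducible Heegaard surface of genus at most $kn$. In particular the
strong Heegaard gradient conjecture is false.
\end{thmC}

\begin{rmq}
We have not computed the constants. Theorems B and C concern particular
manifolds, and we do not know whether such covers exist for every $M$. For
$\chi_-^{sh}$, a factor $\ln\ln d$ remains between our two bounds.
\end{rmq}

Like Maher and Renard, we use sweepouts by straight surfaces \cite{BCW} and
count patterns of fundamental domains. They look for nested surfaces along a
long geodesic, and passing from volume to diameter costs a logarithm. We count
instead the \emph{volumes} enclosed by surfaces of small area. A sweepout
produces many such volumes, while in the absence of a fiber the patterns allow
only a few.

\medskip
\noindent\textbf{Outline of the paper:} Section \ref{back} collects known facts.
Section \ref{main} proves theorems \ref{local} and A, and section \ref{genus}
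proves theorem \ref{heeg}. Section \ref{build} gives a way to construct covers
with long product regions. It is used for theorem B in section \ref{secB} and
for theorem C in section \ref{secC}.

\section{Background on surfaces in covers.}\label{back}

The letter $k$ denotes positive constants which depend only on $M$ and may
change from one occurrence to the next. Incompressible surfaces are closed,
connected, orientable, embedded and of positive genus. Compression bodies have
no spheres in their boundary. If a connected surface $S$ maps to $M$, then $M_S$
is the cover associated with the image of $\pi_1S$. We use the following facts.

\begin{enumerate}
\item[(F1)] A pseudo-minimal surface $S$ in a cover of $M$ is
$k|\chi(S)|$-small. Indeed, a minimal surface has area at most $2\pi|\chi|$, and
by monotonicity its intrinsic balls of radius $r<\operatorname{Inj}(M)$ have
area at least $\pi r^2$. As in \cite{Re}, neighborhoods and tubes are understood
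to be thin enough not to affect such estimates. The boundary of the convex core
of a quasi-Fuchsian cover is also $k|\chi|$-small, being intrinsically
hyperbolic and $\pi_1$-injective.

\item[(F2)] Every closed surface subgroup of $\pi_1M$ is represented by a least
area map. In a finite cover, a least area map homotopic to an incompressible
surface is an embedding or double covers an embedded one-sided surface
\cite{FHS}. So incompressible surfaces are isotopic to pseudo-minimal ones.

\item[(F3)] A closed surface subgroup of $\pi_1M$ is quasi-Fuchsian or is a
virtual fiber group \cite{Bo,Can}. An incompressible surface in a finite cover
which is a virtual fiber is a fiber \cite[Chapter 10]{He}.

\item[(F4)] If $T$ is a fiber of genus $h$ in a finite cover $M'$, every point
of $M'$ lies on a singular surface homotopic to $T$ of intrinsic diameter at
most $kh$. This is Canary's filling theorem \cite{Can} in the periodic manifold
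$M_T$, together with the bounded diameter lemma.

\item[(F5)] A cover of $M$ with finitely generated fundamental group is the
interior of a compact manifold \cite{Ag1,CaG}.

\item[(F6)] There are at most $h^{kh}$ conjugacy classes of surface subgroups of
genus $h$ in $\pi_1M$ \cite{Ms1,KM}.

\item[(F7)] Let a non-cyclic, freely indecomposable group of rank at most $n$
act minimally on a tree, so that no non-trivial element fixes a segment of
length greater than $r$. Then the quotient graph has at most $1+2r(n-1)$
vertices \cite{We}.

\item[(F8)] A strongly irreducible Heegaard surface of a closed hyperbolic
3-manifold is isotopic to a pseudo-minimal surface \cite{KLS}.
\end{enumerate}

\begin{lm}\label{where}
Suppose that a finite cover $M'$ has a fiber $T$ of genus at most $n$.
\begin{enumerate}
\item If $C\subset M'$ is a compression body with $n$-small boundary and
$\vol(C)>e^{kn}$, then a component of $\partial_-C$ is a fiber.
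\item If $\vol(M')>e^{kn}$, every incompressible surface $T'$ of genus at most
$n$ is a fiber.
\end{enumerate}
\end{lm}

\begin{pf}{lemma \ref{where}}
The $r$-neighborhood of an $n$-small surface has volume at most $kne^{2r}$.

(1) By (F4), $C$ therefore contains a singular surface homotopic to $T$. The
group $\pi_1C$ is the free product of a free group and the groups of the
components of $\partial_-C$. By Kurosh's theorem, $\pi_1T$ is conjugate into
$\pi_1T'$ for such a component $T'$, necessarily with finite index. The kernel
of $\pi_1T'\to\pi_1M'$ is then finite, hence trivial, and $T'$ is a fiber by
(F3).

(2) Make $T'$ pseudo-minimal. By (F4) it misses a singular surface homotopic to
$T$. The preimage of the latter cuts $M_T\cong T\times\rr$ into bounded pieces,
so the preimage of $T'$ has compact components. Hence $\pi_1T'$ is commensurable
with $\pi_1T$, and (F3) applies.
\end{pf}

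\section{Locating a fiber.}\label{main}

\subsection{Proof of the main theorem.}

Fix a smooth triangulation of $M$. In any cover $N$ of $M$, call \textbf{tiles}
and \textbf{faces} the 3-cells and 2-cells dual to the lifted triangulation. A
\textbf{region} is a finite union of tiles. It is a submanifold $\Omega$, and
$|\partial\Omega|$ denotes the number of faces in its boundary.

A closed connected orientable surface $R\subset N$ \textbf{reduces} to
$T_1,\dots,T_p$ if these surfaces can be obtained from $R$ by compressions,
isotopies and deletions of spheres. Each operation is applied to one component,
regardless of the others, and $p=0$ is allowed. Every $R$ reduces to
incompressible surfaces, and always $\sum g(T_j)\le g(R)$.

We rely on two propositions, proved in the next two subsections. In both, $N$ is
a connected cover of $M$, possibly infinite, and $W\subset N$ is a compact
connected 3-dimensional submanifold, possibly $N$ itself.

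\begin{propD}
Let $n\ge2$. Suppose that $\partial W$ is $n$-small and that $W$ has a Heegaard
splitting of genus at most $n$. Then every number in $[0,\vol(W)]$ is within
$kn^3$ of the volume of a region $\Omega\subset\operatorname{int}W$ with
$|\partial\Omega|\le kn$.
\end{propD}

\begin{propE}
For every $k_1$ there is $k_2=k_2(M,k_1)$ with the following property. Let
$m\ge2$, and let $\I$ be a set of incompressible surfaces of $N$ such that:
\begin{enumerate}
\item each $T\in\I$ is quasi-Fuchsian and $k_1g(T)$-small;
\item for each $h$, at most $m^{k_1h}$ members of $\I$ have genus $h$;
\item each closed connected orientable surface in $\operatorname{int}W$ made of
at most $m$ faces reduces to members of $\I$.
\end{enumerate}
Then the volumes of the regions $\Omega\subset\operatorname{int}W$ with
$|\partial\Omega|\le m$ take at most $m^{k_2m}$ values.
\end{propE}

If the assumptions of both propositions hold, with $m$ equal to the bound on
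$|\partial\Omega|$ in proposition D, then
\begin{equation}\label{bound}
\vol(W)\le n^{kn}.
\end{equation}

\begin{pf}{theorem \ref{local}}
Reduce each component of $\partial_-C$, in the ambient cover, to pseudo-minimal
incompressible surfaces. Let $\I$ be the set of surfaces obtained. Their total
genus is at most $n$. If one of them is a fiber, lemma \ref{where} (1) gives the
conclusion.

Otherwise they are all quasi-Fuchsian by (F3). Every closed surface in $C$
reduces, inside $C$, to components of $\partial_-C$, and hence it reduces to
members of $\I$. Both propositions apply to $W=C$, and \eqref{bound} contradicts
the assumption on $\vol(C)$.
\end{pf}

\begin{pf}{theorem A}
Some $C_j$ has volume at least $\vol(M)\,d/q$. Since $|\chi(\partial C_j)|\le2c$,
its boundary is $kc$-small by (F1). Shrink $C_j$ slightly so that it is
embedded, and apply theorem \ref{local} with $n=kc$.
\end{pf}

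The following consequence will be needed in section \ref{genus}. It can be read
as a quantitative form of Thurston's covering theorem. Masters \cite{Ms2} showed
that the convex cores in question can be arbitrarily thick.

\begin{cor}\label{core}
The convex core of a quasi-Fuchsian subgroup of genus $h$ of $\pi_1M$ has volume
at most $h^{kh}$. It contains at most $h^{kh}$ points above any given point of
$M$.
\end{cor}

\begin{pf}{corollary \ref{core}}
If the group is not Fuchsian, the core $W$ is a product with $kh$-small boundary
in the associated cover $N$. Every incompressible surface of $N$ is isotopic to
a fixed component $T$ of $\partial W$. So \eqref{bound} holds, with $\I=\{T\}$.
In all cases the 1-neighborhood of the core has volume at most $\vol(W)+kh$,
which gives the second assertion.
\end{pf}

\subsection{Proof of Proposition D: from sweepouts to regions.}

Let $S$ be the Heegaard surface. All maps $S\to N$ below are Lipschitz and come
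with a lift $\widetilde S\to\hh$, equivariant for the representation given by
the inclusion. Two such maps $f,f'$ are joined by an equivariant homotopy, unique
up to homotopy. Let $w(f,f')\colon N\to\zz$ be its local degree, defined almost
everywhere. It is additive under concatenation, and its total variation is at
most $\area(f)+\area(f')$.

Suppose that on the 1-skeleton of some cell decomposition of $S$ the homotopy
can be chosen of area $a$. Then
\begin{equation}\label{mass}
\|w(f,f')\|_{L^1}\le\tfrac12\bigl(\area(f)+\area(f')\bigr)+a.
\end{equation}
Indeed, for each 2-cell $\sigma$, the boundary of $\sigma\times I$ lifts to a
singular sphere in $\hh$. By the linear isoperimetric inequality, the $L^1$ norm
of its winding number is at most half its area. Summing over $\sigma$ gives
\eqref{mass}.

\smallskip
\emph{The two ends of the sweepout.} Triangulations of surfaces need not be
simplicial. A component $T$ of $\partial W$ has intrinsic diameter at most $2n$.
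A tree of shortest paths provides $2g(T)$ loops of length at most $kn$, with a
common base point, which cut $T$ into a polygon. Adding diagonals that run along
the boundary of this polygon gives a one-vertex triangulation of $T$ with edges
of length at most $kn^2$.

Let $f_0,f_1\colon S\to W$ collapse $S$ onto spines of the two compression
bodies. Each spine consists of components of $\partial W$ and a graph with at
most $kn$ edges, attached at the vertices just chosen. For a suitable
orientation, $w(f_0,f_1)$ is the characteristic function of $W$. We homotope the
edges of the two graphs to geodesics of $N$, which sweeps out no volume. Now
$\area(f_i)\le n$, and $S$ has a triangulation $\mathcal T_i$ with at most $kn$
triangles, each edge of which is sent by $f_i$ to a geodesic or to a path of
length at most $kn^2$. We may add vertices, in a disc that $f_i$ collapses to a
point, so that $\mathcal T_0$ and $\mathcal T_1$ have equally many.

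\smallskip
\emph{Interpolation.} Up to isotopy, $\mathcal T_0$ and $\mathcal T_1$ are joined
by a sequence of flips \cite{Ha}. For each triangulation in the sequence choose
a map sending edges to geodesics and triangles to geodesic triangles, possibly
degenerate. This gives maps $g_0,\dots,g_p$ of area at most $kn$. We take $g_0$
and $g_p$ to agree with $f_0$ and $f_1$ on the vertices.

A path of length $\ell$ in $\hh$ is homotopic to a geodesic through area at most
$\ell$. So \eqref{mass} bounds the norms of $w(f_0,g_0)$ and $w(g_p,f_1)$ by
$kn^3$. To compare $g_j$ with $g_{j+1}$, delete the flipped edge. Each remaining
edge sweeps out a geodesic quadrilateral, which can be filled with area at most
$2\pi$. So $\|w(g_j,g_{j+1})\|_{L^1}\le kn$.

It follows that the sets $E_j=W\cap\{w(f_0,g_j)\ge1\}$ have perimeter at most
$kn$, and that their volumes are $kn^3$-dense in $[0,\vol(W)]$.

\smallskip
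\emph{Rounding.} Let $\Omega_j$ be the union of the tiles in
$\operatorname{int}W$ which have more than half of their volume in $E_j$. At
most $kn$ tiles meet $\partial W$. The relative isoperimetric inequality in each
tile gives $|\vol(\Omega_j)-\vol(E_j)|\le kn$. If exactly one of two adjacent
tiles is more than half filled, the same inequality shows that $E_j$ has
perimeter at least $1/k$ inside their union. Hence $|\partial\Omega_j|\le kn$.
\qed

\subsection{Proof of Proposition E: from patterns to volumes.}

Let $R$ be a boundary component of a region, made of $s$ faces. Its
\textbf{pattern} is the isomorphism class of the oriented cellulated surface $R$
together with its map to $M$. A pattern is described by naming $s$ oriented
faces of $M$ and pairing their sides, so there are at most $(ks)^{ks}$ patterns
with $s$ faces. The pattern determines the cover $M_R$ and the lift
$R\subset M_R$, which is $\pi_1$-surjective. The position of $R$ in $N$
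determines in addition a covering map $M_R\to N$.

\begin{lm}\label{lifts}
Let $T\in\I$ have genus $h$. At most $ksh$ embeddings $T\to M_R$ lift the map
$T\to M$, where $k$ depends only on $M$ and $k_1$.
\end{lm}

\begin{pf}{lemma \ref{lifts}}
Cover $T$ by $k_1h$ intrinsic unit balls. A lift which meets $R$ sends one of
their centers within distance 1 of $R$, and is determined by the image of that
center. At most $ks$ points above a given point of $M$ are so close to $R$. So
at most $ksh$ lifts meet $R$.

Consider an embedded lift $\widehat T$ disjoint from $R$. By (F5), $M_R$ is the
interior of a compact manifold $\overline M_R$. Since $R$ carries $\pi_1M_R$,
the surface $\widehat T$ separates. Let $E\subset\overline M_R$ be the side not
containing $R$. In the amalgam over $\pi_1\widehat T$, the other side carries
the whole group, so $\pi_1\widehat T\to\pi_1E$ is an isomorphism. Thus $E$ is a
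product \cite[Theorem 10.2]{He}, and $\widehat T$ is parallel to a component of
$\partial\overline M_R$. There are at most $b_1(M_R)\le2g(R)\le ks$ boundary
components of positive genus.

Each lift extends to a covering map $M_T\to M_R$ over $M$. Two lifts parallel to
the same boundary component give coverings with conjugate image groups, so these
coverings differ by a deck transformation of $M_T\to M$. This deck group acts
freely and preserves the compact convex core. It is therefore finite, and its
order divides $\chi(T)$. So at most $ks(2h-2)$ embedded lifts miss $R$.
\end{pf}

Let $\Omega$ be a region as in the proposition. For each component $R$ of
$\partial\Omega$, choose a reduction of $R$ to members $T_1,\dots,T_p$ of $\I$,
oriented by $R$. Compressing discs and isotopies lift along $M_R\to N$, and
spheres are null-homologous in $M_R$. So there are embedded lifts
$\widehat T_j\subset M_R$ and a 3-chain $y_R$ of $M_R$ with
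$$\partial y_R=R-\sum_j\widehat T_j .$$
The \textbf{record} of $\Omega$ lists, for each $R$, the pattern of $R$, the
oriented surfaces $T_j\in\I$, and their lifts $\widehat T_j\subset M_R$. It does
not include the maps $M_R\to N$.

We claim that the record determines $\vol(\Omega)$ modulo $\vol(N)$. (If $N$ is
not compact, congruences are to be read as equalities.) The record determines
each $y_R$ up to a 3-cycle of $M_R$. The signed volume of such a cycle is zero
if $M_R$ is not compact. Otherwise it is a multiple of $\vol(M_R)$, hence of
$\vol(N)$. Next, subtract from $\Omega$ the images in $N$ of all the $y_R$. The
boundary of the resulting chain is the sum of all the $T_j$, which the record
determines. So the signed volume of this chain is determined modulo $\vol(N)$ as
well, and the claim follows. As $0\le\vol(\Omega)\le\vol(N)$, each record
accounts for at most two volumes.

It remains to count records. The numbers of faces of the components add up to at
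most $m$, so there are at most $m^{km}$ lists of patterns. The genera of all the
$T_j$ add up to at most $km$, so these genera can be chosen and distributed
among the components in at most $2^{km}$ ways. For each entry of genus $h$ there
are at most $2m^{k_1h}$ oriented surfaces, each with at most $kmh$ lifts by
lemma \ref{lifts}. The product of all these numbers is at most $m^{k_2m}$. \qed

\section{Heegaard genus and fibers.}\label{genus}

To apply proposition E to a closed cover, we must count its incompressible
surfaces. We use acylindrical accessibility, as DeBlois \cite{DeB} does for
cyclic covers.

\begin{lm}\label{count}
Let $M'$ be a finite cover whose fundamental group has rank at most $n$. Then
$M'$ contains at most $nh^{kh}$ isotopy classes of quasi-Fuchsian incompressible
surfaces of genus $h$.
\end{lm}

\begin{pf}{lemma \ref{count}}
By (F6), it suffices to count the classes whose group is conjugate in $\pi_1M$
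to a given subgroup $H$. By (F2), we can represent them by distinct lifts of one
least area map to $M$, perturbed slightly when they double cover a one-sided
surface. This map is $kh$-small, so each lift meets at most $kh^2$ others. It is
thus enough to bound the size $J$ of a disjoint subfamily.

The group $\pi_1M'$ acts minimally on the tree dual to this subfamily. Since the
surfaces are pairwise non-isotopic, distinct edges of the tree correspond to
distinct cosets $gH$ in $\pi_1M$, the stabilizer of the edge being $gHg^{-1}$.
Suppose that a non-trivial element fixes the edges $g_1H,\dots,g_rH$, and let
$x\in\hh$ lie on its axis. The points $g_i^{-1}x$ project to distinct points of
the convex core of $H$, all above the same point of $M$. By corollary
\ref{core}, $r\le h^{kh}$.

By (F7), the quotient graph has at most $nh^{kh}$ vertices. Its first Betti
number is at most $n$, so $J\le nh^{kh}$.
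\end{pf}

\begin{pf}{theorem \ref{heeg}}
(1) By (F8), such a surface could be taken as $F$ in theorem A, with $q=2$. This
is absurd, since handlebodies have no negative boundary.

(2) Apply proposition D to $W=M'$, and let $m$ be the resulting bound on
$|\partial\Omega|$. Surfaces made of at most $m$ faces have genus at most $k_0n$
for some constant $k_0\ge1$. Let $\I$ contain one pseudo-minimal representative
of each isotopy class of incompressible surfaces of genus at most $k_0n$.

If no member of $\I$ were a fiber, then $\I$ would satisfy the assumptions of
proposition E, by (F1), (F3) and lemma \ref{count}. Inequality \eqref{bound}
would then contradict the assumption on $d$. So $M'$ has a fiber of genus at
most $k_0n$, and lemma \ref{where} (2) applies.

(3) A Heegaard splitting of minimal genus is irreducible, and it is weakly
reducible by (1). By Casson and Gordon \cite{CG}, compressing it yields an
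incompressible surface. This surface has genus at most $g(M')$, and it is a
fiber by (2).
\end{pf}

\section{Building covers with long product regions.}\label{build}

Both families of examples come from a group $Q=\Lambda\rtimes\langle t\rangle$,
where $\Lambda$ is finitely generated and $t$ has infinite order. We map the
group of a hyperbolic mapping torus onto $Q$, so that finite $Q$-sets give
covers. We then find surfaces transverse to the suspension flow in these covers
which are far simpler than the lifted fiber.

\subsection{Making the mapping torus hyperbolic.}

Let $\Sigma$ be a compact orientable surface and
$\rho\colon\pi_1\Sigma\to\Lambda$ an epimorphism. A homeomorphism of $\Sigma$
\textbf{realizes} $Q$ if $\rho$ extends to the group of its mapping torus, the
stable letter being sent to $t$.

For an essential subsurface $Z$, let $d_Z(\cdot,\cdot)$ be the diameter of the
union of the subsurface projections, in the arc and curve graph of $Z$
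\cite{MM}.

\begin{lm}\label{pA}
Suppose that $\phi_0$ realizes $Q$. Let $\Sigma_0\subset\Sigma$ be a proper
connected essential subsurface containing a one-holed torus on which $\rho$ is
trivial. Then $Q$ is realized by a pseudo-Anosov $\phi$, whose laminations
$\Lam^\pm$ have $d_{\Sigma_0}(\Lam^+,\Lam^-)$ as large as we wish. The
homomorphisms to $Q$ given by $\phi$ and $\phi_0$ agree on the boundary tori.
\end{lm}

\begin{pf}{lemma \ref{pA}}
Call a simple closed curve \emph{null} if $\rho$ kills it, and let $\mathcal N$
be the group generated by the Dehn twists about null curves. Such a twist
changes a path only by inserting loops killed by $\rho$. So every element of
$\mathcal N\phi_0\mathcal N$ realizes $Q$, with the same boundary data.

Every essential non-peripheral curve $z$ crosses a null curve. To see this, let
$x,x'$ be dual curves in the torus, and suppose that $z$ crosses neither. Choose
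a curve $y$ which meets $x$ once and crosses $z$. The boundary of a regular
neighborhood of $x\cup y$ is null, and $z$ crosses it. So $\mathcal N$ is
infinite and irreducible, and it contains a pseudo-Anosov element $\omega$
\cite{Iv}, with laminations $\nu^\pm$. For the same reason it contains an
element $\omega_0$ supported and pseudo-Anosov on $\Sigma_0$.

For $i$ large, $d_{\Sigma_0}(\omega_0^i\nu^+,\nu^-)$ is large and
$\phi_0\nu^+\ne\omega_0^i\nu^-$. Fix such an $i$ and set
$\phi=(\omega_0^i\omega^j\omega_0^{-i})\,\phi_0\,\omega^j$. By north-south
dynamics on the curve graph, $\phi$ is pseudo-Anosov for $j$ large, and its
fixed points at infinity converge to $\omega_0^i\nu^+$ and $\nu^-$. By the
bounded geodesic image theorem \cite{MM}, their projections to $\Sigma_0$ are
eventually within a bounded distance of those of the limits, the bound being
independent of $i$.
\end{pf}

\subsection{Steep cocycles.}

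Let $X$ be the mapping torus of a homeomorphism realizing $Q$, and let
$\alpha\colon\pi_1X\to\zz$ be the exponent of $t$. Let
$\theta\colon\widetilde X\to\rr$ be the time coordinate. It increases at unit
speed along the suspension flow, and $\theta(gx)=\theta(x)+\alpha(g)$.

A finite right $Q$-set $Y$ defines the cover
$X_Y=(Y\times\widetilde X)/\bigl((yg,x)\sim(y,gx)\bigr)$. Fix a compact
fundamental domain $\mathcal D\subset\widetilde X$, and call the image of
$\{y\}\times\mathcal D$ the \textbf{sheet} of $y$. Fix also a finite symmetric
generating set of $\Lambda$. Together with $t^{\pm1}$, it makes $Y$ a graph.

\begin{df}
A \textbf{cocycle} is a map $\beta\colon Y\times Q\to\rr$ with
$\beta(y,gg')=\beta(y,g)+\beta(yg,g')$. A point $y$ is \textbf{$L$-steep} if
$u=\beta(y,t)$ is positive and
$$|\beta(y,g)|\le u/L,\qquad|\beta(yg,t)-u|\le u/L,\qquad
|\beta(yt^{\pm1},t)-u|\le u/L$$
for every generator $g$ of $\Lambda$.
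\end{df}

Choose a compactly supported continuous function $\xi$ on $\widetilde X$,
uniformly Lipschitz along flow lines, whose translates add up to 1. Set
\begin{equation}\label{fy}
f_y(x)=\sum_{g\in\pi_1X}\xi(g^{-1}x)
\bigl[\beta(y,g)+\beta(yg,t)\,\theta(g^{-1}x)\bigr].
\end{equation}
Then $f_y(gx)=\beta(y,g)+f_{yg}(x)$. Consequently, if
$\beta(y,g)=\tau(yg)-\tau(y)$ for a function $\tau$ on $Y$ with values in $\rr$
or in $\rr/\zz$, then $f(y,x)=\tau(y)+f_y(x)$ is a well-defined function on
$X_Y$.

\begin{lm}\label{steep}
There are $r_0$, $L_0$ and $k$, independent of $Y$ and $\beta$, with the
following property. Suppose that $L\ge L_0$ and that all points within distance
$r_0$ of $y$ are $L$-steep. Then on $\mathcal D$ we have
$|f_y|\le k\,\beta(y,t)$, and $f_y$ increases along the flow at speed at least
$\beta(y,t)/2$.
\end{lm}

\begin{pf}{lemma \ref{steep}}
Let $u=\beta(y,t)$. Then
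$$f_y(x)-u\,\theta(x)=\sum_g\xi(g^{-1}x)\Bigl[\bigl(\beta(y,g)-u\,\alpha(g)\bigr)
+\bigl(\beta(yg,t)-u\bigr)\theta(g^{-1}x)\Bigr].$$
Near $\mathcal D$ only finitely many $g$ contribute. Let $r_0$ bound the word
lengths of their images in $Q$. For these $g$, steepness and the cocycle
identity bound $|\beta(y,g)-u\,\alpha(g)|$ and $|\beta(yg,t)-u|$ by $ku/L$. So
the right-hand side and its derivative along the flow are at most $ku/L$ in
absolute value.
\end{pf}

\section{Optimality of the threshold: proof of theorem B.}\label{secB}

The group $Q$ will simulate a reversible machine of size $n$ which lists all the
permutations of $n$ letters. While the machine runs, the cover is a product with
cross-section of size $O(n)$. Once in each period the machine performs an extra
routine, and this prevents the cross-section from being a fiber.

\subsection{Local maps.}

Let $V$ be a set with finitely many \emph{basic} partial bijections. Maps act on
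the right. The \textbf{local} maps form the smallest class of partial bijections
which contains the identity and the basic maps, and is closed under:
\begin{itemize}
\item inverses and compositions;
\item the union of two maps with disjoint domains and disjoint images;
\item passing from $u$ to the identity of the complement of its domain.
\end{itemize}
Thus a partial bijection is local if it is given piecewise by finitely many
words in the basic maps, the pieces being determined by which of finitely many
words are defined at the point.

For $u$ local and distinct $i,j,l\in\{1,\dots,5\}$, let $\sigma_{ijl}(u)$ be the
permutation of $V\times\{1,\dots,5\}$ made of the 3-cycles
$\bigl((x,i),(x,j),(xu,l)\bigr)$, for $x$ in the domain of $u$. Let $\Lambda$ be
the group generated by all these permutations. The next lemma is a simple case
of the finite generation of alternating full groups, due to Nekrashevych
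\cite[Theorem 5.6]{Ne}, and the proof follows his idea.

\begin{lm}\label{fg}
The group $\Lambda$ is generated by the $\sigma_{ijl}(u^{\pm1})$ with $u$ basic
or the identity.
\end{lm}

\begin{pf}{lemma \ref{fg}}
Let $\Lambda_0$ be the group they generate, and let $\mathcal U$ be the class of
maps $u$ such that all the $\sigma_{ijl}(u^{\pm1})$ lie in $\Lambda_0$. It is
clearly closed under inverses and unions.

Let $u,v\in\mathcal U$. The group generated by $\sigma_{123}(u)$ and
$\sigma_{453}(v^{-1})$ acts as $A_5$, in the same way, on each set
$\{(x,1),(x,2),(xu,3),(xuv,4),(xuv,5)\}$. On its other orbits it acts through
cyclic groups. Since $A_5$ is perfect, the commutator subgroup contains
$\sigma_{124}(uv)$. The indices play symmetric roles, so $uv\in\mathcal U$.
Finally, complements are obtained from
$\sigma_{ijl}(\mathrm{id})\,\sigma_{ijl}(uu^{-1})^{-1}$.
\end{pf}

\subsection{The machine.}

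Fix $n\ge2$ and $L\ge3$. An \emph{arrangement} is an ordering $w=w_1\dots w_r$
of $\{1,\dots,r\}$, with $0\le r\le n$. Consider states $(w,\downarrow)$ and
$(w,\uparrow)$, with the following successors:
\begin{itemize}
\item from $(w,\downarrow)$ with $r<n$, put $r+1$ in front of $w$ and keep the
flag $\downarrow$;
\item from $(w,\downarrow)$ with $r=n$, go to $(w,\uparrow)$;
\item from $(w,\uparrow)$ with $r\ge1$ not in last position, exchange $r$ with
the next letter and set the flag to $\downarrow$;
\item from $(w,\uparrow)$ with $r\ge1$ in last position, delete $r$ and keep the
flag $\uparrow$.
\end{itemize}
This is the depth-first traversal of the tree of arrangements. It goes from
$(\emptyset,\downarrow)$ to $(\emptyset,\uparrow)$ and visits each state once.
Close it into a cycle with the additional states
$$(0,+),(1,+),\dots,(L,+),(L-1,-),\dots,(0,-).$$
The cycle has length $m\ge n!$. Index its states by \emph{stages} $j\in\zz/m$,
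so that stage $0$ is $(L,+)$.

Let
$$V_{n,L}=\zz/mL\ \sqcup\ \bigl(\zz/m\times\{1,\dots,n\}\bigr)\ \sqcup\ \{*\}.$$
Write $(j,0)$ for $jL\in\zz/mL$, and call these points \emph{junctions}. The
basic maps are the following.
\begin{itemize}
\item $s$ sends $x$ to $x+1$ in $\zz/mL$.
\item $a$ sends $(j,i)$ to $(j,i+1)$, for $0\le i<n$.
\item $p$ permutes cyclically $(j,0),(j,w_1),\dots,(j,w_r)$, where $w$ is the
arrangement at stage $j$. For the additional states we take $w=\emptyset$.
\item For each flag $\varepsilon\in\{\downarrow,\uparrow,+,-\}$, the
\emph{pointer} $\pi_\varepsilon$ is defined at the junctions $(j,0)$ whose stage
has flag $\varepsilon$. Its \emph{target} is $(j,r)$ if the state is
$(w_1\dots w_r,\varepsilon)$, and $jL+i$ if the state is $(i,\pm)$.
\item $e$ sends $*$ to $(0,0)$.
\item $z$ is the empty map.
\end{itemize}
Let $V'_{n,L}$ be a second copy of this structure, except that there $z$ is the
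identity of $\{*\}$. Let $V$ be the disjoint union of all the $V_{n,L}$ and
$V'_{n,L}$, and let $\Lambda$ be the associated group. \emph{It does not depend
on $n$ or $L$.} Define a permutation $t$ of $V$ by
$$x\mapsto x+L,\qquad(j,i)\mapsto(j+1,i),\qquad *\mapsto *.$$

\begin{lm}\label{normal}
Acting on the first factor of $V\times\{1,\dots,5\}$, $t$ normalizes $\Lambda$.
\end{lm}

\begin{pf}{lemma \ref{normal}}
It suffices to show that the conjugates of the basic maps by $t^{\pm1}$ are
local. The maps $s$, $a$ and $z$ commute with $t$. The conjugates of $e$ send
$*$ to $(1,0)$ and to $(-1,0)$. They are $e\pi_+$ and $es^{-1}\pi_+^{-1}$.

For $p$ and the pointers, we must express the maps of stages $j\pm1$,
transported to stage $j$, in terms of the basic maps. The successor rules are
listed above. The predecessor of $(w,\downarrow)$ with $r\ge1$ is obtained by
deleting $r$ if it is in first position, and otherwise by moving $r$ one place
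to the left and setting the flag to $\uparrow$. The predecessor of
$(w,\uparrow)$ is $(w,\downarrow)$ if $r=n$, and otherwise it is obtained by
appending $r+1$.

Which rule applies can be tested at $(j,0)$. The junctions are the points where
both $s$ and $a$ are defined, and the flag is read from the domains of the
pointers. For the flags $\downarrow,\uparrow$:
\begin{itemize}
\item $r=0$ if and only if the target is a junction;
\item $r=n$ if and only if $a$ is undefined at the target;
\item $r$ is last (first) if and only if $p$ (respectively $p^{-1}$) sends the
target to a junction.
\end{itemize}
For the flags $\pm$:
\begin{itemize}
\item $i=L$ if and only if $e^{-1}$ is defined at $(j,0)$;
\item $i=0$ if and only if $i\ne L$ and the target is a junction;
\item $i=L-1$ if and only if $s$ sends the target to a junction.
\end{itemize}
In each case the target stays fixed or moves by $a^{\pm1}$ or $s^{\pm1}$, and
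$p$ changes at no more than three points. These points and their new images are
reached from $(j,0)$ by words that depend only on the case. So the conjugates
are local.
\end{pf}

\subsection{The covers.}

Set $Q=\Lambda\rtimes\langle t\rangle$, and let $g_1,\dots,g_l$ be the
generators given by lemma \ref{fg}. Map the group of a handlebody of genus $2l$
onto $\Lambda$ by sending a basis to $(g_1,\dots,g_l,1,\dots,1)$. Write
$g_i'=tg_it^{-1}$. Since the $g_i$ and the $g_i'$ both generate $\Lambda$, there
are Nielsen equivalences
$$(g,1)\sim(g,g')\sim(1,g')\sim(g',1).$$
Nielsen moves are induced by orientation-preserving homeomorphisms of the
handlebody. So $Q$ is realized by a homeomorphism of its boundary $\Sigma$.
Lemma \ref{pA} applies, because the last handle is killed. By Thurston's
hyperbolization theorem, we get a closed hyperbolic mapping torus $M=X$ whose
group maps onto $Q$.

Take the monodromy and $\xi$ piecewise linear, and fix a triangulation of $M$
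such that $\theta$ and $\xi$ are affine on the lifted simplices. \emph{Only now}
fix $L\ge\max(L_0,3)$; constants may depend on it. The group $Q$ acts
transitively on $Y=V_{n,L}\times\{1,\dots,5\}$ and on
$Y'=V'_{n,L}\times\{1,\dots,5\}$. Let $M_n=X_Y$. Its degree is at least $n!$.

Assign to $x\in\zz/mL$ the stage $\lfloor x/L\rfloor$, to $(j,i)$ the stage $j$,
and to $*$ the stage $0$. Each generator of $Q$ changes the stage by at most 1,
and each stage contains at most $kn$ points of $Y$.

\medskip
\noindent\textbf{Claim 1.} \emph{The Heegaard genus of $M_n$ is at most $kn$.}

\begin{pf}{claim 1}
We may assume that $n$ is large. Using representatives $0\le x<mL$ and
$0\le j<m$, set $\tau(x)=x$, $\tau(j,i)=jL$ and $\tau(*)=0$. Regard $\tau$ as a
real function on $Y$. Let $\beta(y,g)=\tau(yg)-\tau(y)$, and let
$f\colon M_n\to\rr$ be the associated function.

At stages further than $L+3$ from $0$, the generators of $\Lambda$ change $\tau$
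by at most 1, while $t$ adds $L$. So all points there are $L$-steep. Let $U$ be
the union of the sheets whose stage is further than $L+3+r_0$ from $0$. By lemma
\ref{steep}, $f$ increases along the flow at speed at least $L/2$ on $U$, and
$|f-jL|\le k$ on the sheets of stage $j$ in $U$. Moreover $f$ is affine on the
simplices in $U$, since the coefficients $\beta(yg,t)$ in \eqref{fy} all equal
$L$ there.

For a large generic constant $k_1$, the set
$E=\{x\in U: k_1\le f(x)\le mL-k_1\}$ lies in the interior of $U$. The flow
therefore identifies $E$ with $S\times I$, where $S$ is a level surface. The
closure of $M_n\setminus E$ lies in the sheets of a bounded number of stages. It
is a union of simplices and of convex pieces of simplices, so it has a
triangulation with at most $kn$ simplices. The same then holds for $S$. Thus
$M_n$ has a handle decomposition with at most $kn$ handles.
\end{pf}

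\noindent\textbf{Claim 2.} \emph{Every fiber of $M_n$ has genus at least
$m/k$.}

\begin{pf}{claim 2}
Let $y\in Y$ have stage $\lfloor m/2\rfloor$, and let $y'$ be the same point in
$Y'$. Let $\Gamma=\pi_1M_n$ and $\Gamma'$ be their stabilizers in $\pi_1M$. The
two Schreier graphs differ only above $*$. So the elements of $\Gamma$
represented by loops of length at most $m/k$ lie in $\Gamma'$.

Let $T$ be a fiber of genus $h$. Its group is normal in $\Gamma$, with quotient
$\zz$ or the infinite dihedral group, so it contains the second derived group of
$\Gamma$. By (F4), it is generated by loops of length at most $kh$ at the base
point. If $h$ is less than a suitable fixed multiple of $m$, it follows that the
second derived group of $\Gamma$ fixes $y'$.

The elements $\sigma_{ijl}(z)$ generate a subgroup $A\cong A_5$ of $Q$, which
acts trivially on $Y$ but not on $Y'$. The preimage in $\pi_1M$ of any conjugate
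of $A$ lies in $\Gamma$. Since $A$ is perfect, every conjugate of $A$ fixes
$y'$. By transitivity $A$ acts trivially on $Y'$, a contradiction.
\end{pf}

The two claims prove theorem B. \qed

\section{The strong Heegaard gradient: proof of theorem C.}\label{secC}

The covers will be open books. Their pages move at unit speed near the binding
and exponentially faster far from it, so that a page of size $n$ sweeps out a
volume of at least $2^n$.

\subsection{Strongly irreducible open books.}

Two pages of an open book form a Heegaard surface. Johnson and Rubinstein
\cite{JR} note that it is strongly irreducible if the monodromy moves every arc
far enough. We include a proof, by a sweepout in the manner of \cite{BaS}, and
give a local sufficient condition.

\begin{lm}\label{book}
There is a universal constant $D$ with the following property. Consider an open
book with page $P$ and pseudo-Anosov monodromy $\psi$, with laminations
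$\Lam_P^\pm$. Suppose that an essential curve $\gamma$ cuts off a connected
subsurface $Z\supset\partial P$ of positive genus, with
$d_Z(\Lam^+_P,\Lam^-_P)\ge D$. Then the associated Heegaard surface is strongly
irreducible.
\end{lm}

\begin{pf}{lemma \ref{book}}
Let $\Delta$ be a meridian disc of $P\times[0,1]$ which meets the binding
minimally. It does meet it, since $P$ is $\pi_1$-injective. So $\partial\Delta$
consists of vertical segments, essential \emph{lower} arcs in $P\times\{0\}$,
and essential \emph{upper} arcs in $P\times\{1\}$.

Some lower arc and some upper arc are at distance at most 1 in the arc graph of
$P$. Indeed, put $\Delta$ in Morse position. At each regular level, an outermost
arc of intersection in $\Delta$ joins two consecutive vertical segments, so it
is isotopic in $P$ to a lower or to an upper arc. Lower arcs occur near level 0
and upper arcs near level 1. Either both kinds occur at one level, or they occur
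on the two sides of one critical level. In both cases the two arcs can be made
disjoint.

Suppose that the two handlebodies have disjoint meridian discs. In each of the
two pages, the arcs of one disc are disjoint from those of the other. Going once
around the book, we find an arc $a$ at distance at most 4 from $\psi(a)$.

Every essential arc meets $Z$ essentially, and disjoint arcs have disjoint
projections. So $d_Z(\psi^ia,\psi^{i+1}a)\le4$ for all $i$. As $i\to\pm\infty$,
the projection of $\psi^ia$ comes within distance 3 of that of $\Lam^\pm_P$.
Hence two consecutive arcs $\psi^{i-1}a$ and $b=\psi^ia$ are both at distance at
least $D/2-20$ from both laminations in $Z$. In other words, $b$ is this far
from both laminations in $Z$ and also in $Z'=\psi(Z)$.

The curve $\gamma'=\psi(\gamma)$ meets $Z$ essentially. Otherwise $Z$ could be
isotoped into $Z'$, and so $\gamma'=\gamma$, which is impossible. Likewise
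$\gamma$ meets $Z'$ essentially. Behrstock's inequality \cite{Be}, in
Leininger's form \cite[Lemma 2.5]{Man}, gives a constant $B$ independent of $P$
such that
$$\min\{d_Z(x,\gamma'),\,d_{Z'}(x,\gamma)\}\le B$$
for every multicurve $x$ meeting both subsurfaces. After increasing $B$, this
also holds for filling laminations, by approximation, and for an arc $x$, by
passing to the boundary of a neighborhood of $x\cup\partial P$.

Take $D>4B+40$. One of the two laminations is at distance at least $D/2>B$ from
$\gamma$ in $Z'$, so it is within $B$ of $\gamma'$ in $Z$. Therefore
$d_Z(b,\gamma')\ge D/2-20-B>B$. Symmetrically $d_{Z'}(b,\gamma)>B$, which
contradicts the inequality for $x=b$.
\end{pf}

\subsection{The base manifold.}

Let $\Lambda$ be the free group on $\lambda,s,b$, and set
$$Q=\langle\lambda,s,b,t\mid t\lambda=\lambda t,\ ts=st,\ tb=bst\rangle
=\Lambda\rtimes\langle t\rangle .$$
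The subgroup $\langle s,b,t\rangle$ is the group of Burns, Karrass and Solitar
\cite{BKS}. We use it to change speed, in the spirit of the spiralling surfaces
of Rubinstein and Wang \cite{RW}.

Let $\Sigma$ be the connected sum of an annulus, a torus, and the boundary of a
handlebody of genus two. Let $\gamma$ be the curve cutting off the last summand,
and let $\Sigma_0$ be the side containing the other two. Define $\rho$ by
sending the core of the annulus to $\lambda$, killing the torus, and identifying
the group of the handlebody with $\langle s,b\rangle$. A handle slide in the
last summand realizes $Q$.

Lemma \ref{pA} gives a pseudo-Anosov $\phi$ realizing $Q$, with
$d_{\Sigma_0}(\Lam^+,\Lam^-)\ge D$. Let $X$ be its mapping torus. The group of
each of the two boundary tori, joined to the base point through $\Sigma_0$, maps
isomorphically to $\langle\lambda,t\rangle$.

We take $\gamma$ and $\Lam^\pm$ geodesic, and choose $\phi$ in its isotopy class
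so that it preserves both laminations. Let $\widetilde\Sigma_0\subset
\theta^{-1}(0)$ be the lift of $\Sigma_0$ invariant under $\pi_1\Sigma_0$. We
choose $\xi$ so that only elements $g\in\pi_1\Sigma_0$ contribute to \eqref{fy}
on $\widetilde\Sigma_0$. For this, take a fine partition of unity on $X$, and
lift each support that meets $\Sigma_0$ so that it meets $\widetilde\Sigma_0$.

On each boundary torus, let $\mu$ be the slope mapped to $t\lambda^{-L}$. Let $M$
be the Dehn filling of $X$ along these two slopes. We fix $L\ge L_0$ so large
that $M$ is hyperbolic, by Thurston's Dehn filling theorem. One more lower bound
on $L$, which depends only on $\phi$ and $\gamma$, appears in subsection
\ref{end}.

\subsection{The covers.}

Let $J=nL$. Define $1=v_0>v_1>\dots>v_J=2^{-n}$ by
$$v_{aL+r}=2^{-a}\,\frac{2L-r}{2L}\qquad(0\le a<n,\ 0\le r\le L).$$
Note that $v_{i-1}-v_i\le v_i/L$. Consider indices $-J\le i\le J$, taken
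cyclically modulo $2J+1$. Set
$$(u_0,u_0')=(1,1),\qquad(u_i,u_i')=(v_{i-1},v_i),\qquad
(u_{-i},u_{-i}')=(v_i,v_{i-1})\qquad(1\le i\le J).$$
Then $u'_{i-1}=u_i=u'_{-i}$ for every $i$. Let $A_0=0$, and for
$aL<|i|\le(a+1)L$ let $A_i$ be the subgroup of order $2^{a+1}L^2$ of $\rr/\zz$.
For $i\ne0$ it contains $u_i/L$ and $u_i'/L$.

On the set of pairs $y=(i,x)$ with $x\in A_i$, put
$$\beta(y,t)=u_i,\qquad\beta(y,s)=u_i'-u_i,\qquad\beta(y,b)=0,\qquad
\beta(y,\lambda)=\begin{cases}u_i/L&\text{if }i\ne0,\\0&\text{if }i=0.\end{cases}$$
Let each $g\in\{t,s,\lambda\}$ act by adding $\beta(y,g)$ to $x$, and let
$$(i,x)\,b=\begin{cases}(i-1,x)&\text{if }x\in A_{i-1},\\
(-i,x)&\text{otherwise.}\end{cases}$$
The second case occurs only for $i>0$. It supplies exactly the pairs missed by
the first, so $b$ is a bijection.

Since $u_i=u'_{i-1}$ lies in $A_{i-1}$, the same case applies to $(i,x)$ and to
$(i,x)t$. In both cases the new index $i'$ satisfies $u'_{i'}=u_i$. So $tb$ and
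$bst$ have the same effect on $(i,x)$, and $\beta$ adds up to $u_i$ along both
words. The commutation relations are clear. Thus we have an action of $Q$ and a
cocycle $\beta$. Modulo 1, $\beta$ is the coboundary of $\tau(i,x)=x$. Every
point is $L$-steep, because $|u_i-u_i'|\le\min(u_i,u_i')/L$.

Let $Y$ be the orbit of $y_0=(0,0)$. It contains $(-J,0)$, whose $t$-orbit has
$2^n$ points. Since $u_i|A_i|\le2L^2$,
\begin{equation}\label{flux}
\sum_{y\in Y}\beta(y,t)\le kn.
\end{equation}
The element $t\lambda^{-L}$ acts trivially on $Y$. So $X_Y\to X$ extends to an
unbranched cover $M_n\to M$, of degree at least $2^n$.

\subsection{End of the proof of theorem C.}\label{end}

By lemma \ref{steep}, the function $f\colon X_Y\to\rr/\zz$ increases along the
flow everywhere. So it is a fibration, and $P^\circ=f^{-1}(0)$ is a
cross-section of the flow. We have
$$\beta(y_0,t\lambda^{-L})=1,\qquad\beta(y,t\lambda^{-L})=0\quad(y\ne y_0).$$
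In particular $P^\circ$ is connected. It meets each of the two boundary tori
corresponding to $y_0$ in one longitude of the filling solid torus, and it meets
all the other boundary tori in meridians. Capping off these meridians gives an
open book on $M_n$, whose page $P$ has two boundary components.

\smallskip
\emph{Genus.} Fix a triangulation of $X$ and a lift of each vertex, so that each
oriented edge $e$ determines an element $g_e\in\pi_1X$. The numbers
$\beta(y,g_e)$ form a simplicial cocycle on $X_Y$ representing the class of $f$.
By steepness and \eqref{flux}, its $\ell^1$ norm is at most $kn$. It is the
differential of a simplexwise affine map to $\rr/\zz$, some generic level of
which meets the 1-skeleton at most $kn$ times. Since fibers minimize the
Thurston norm, $|\chi(P)|\le|\chi(P^\circ)|\le kn$. So the Heegaard surface of
the open book has genus at most $kn$.

\smallskip
\emph{Strong irreducibility.} We have $\rho(\pi_1\Sigma_0)=\langle\lambda\rangle$,
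$y_0\lambda=y_0$ and $\beta(y_0,\lambda)=0$. So $\Sigma_0$ lifts
homeomorphically at $y_0$ to a surface $Z$, and $f$ vanishes on $Z$ by the
choice of $\xi$. Thus $Z$ is a subsurface of $P$ containing $\partial P$. We
still write $\gamma$ for its third boundary curve.

The suspensions of $\Lam^\pm$ cut $P^\circ$ in laminations $\Lam^\pm_P$. By
Fried \cite{Fr}, the return map to a cross-section of a pseudo-Anosov suspension
flow is pseudo-Anosov, and these traces are its laminations. Around each
boundary circle that we cap off, their complementary regions are crowns. The
number of sides of such a crown is the intersection number of $\mu$ with the
degeneracy locus of $\phi$. It does not depend on $n$, and it tends to infinity
with $L$. Once it is at least 3, the capped crowns are ideal polygons, and the
monodromy of $P$ is pseudo-Anosov with the same laminations $\Lam_P^\pm$.

We check that $\gamma$ is in minimal position with $\Lam_P^\pm$ in $P$. It is
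transverse to them, so it suffices to see that it crosses each complementary
region in essential arcs. The flow identifies the universal covers of $P^\circ$
and $\Sigma$, with their laminations. So this holds in $P^\circ$, because it
holds in $\Sigma$. Moreover, in the universal cover of a crown of $\Sigma$, an
arc of $\gamma$ joins two distinct sides which are at most $p$ apart, where $p$
depends only on $\phi$ and $\gamma$. We take $L$ so large that the capped crowns
have more than $p$ sides. Each arc of $\gamma$ in such a crown then joins two
distinct sides, and so it stays essential after capping.

It follows that $\gamma$ is essential in $P$, and that the projections of
$\Lam_P^\pm$ to $Z$ are the arcs of $\Lam^\pm\cap\Sigma_0$. Hence
$$d_Z(\Lam_P^+,\Lam_P^-)=d_{\Sigma_0}(\Lam^+,\Lam^-)\ge D,$$
and the Heegaard surface is strongly irreducible by lemma \ref{book}. \qed

\end{document}
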